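# An equivalence theorem for the exact expected information in nonlinear regression models with arbitrary priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian designs for nonlinear regression models are meant to maximize the expected Kullback–Leibler distance between posterior and prior. The classical equivalence theorems concern a normal approximation of this quantity. We prove an equivalence theorem for the exact criterion. In Lipschitz parametric models with regular responses, every design with $N$ runs that cannot be improved by exchanging one run is globally optimal up to an additive error $O(N^{-\alpha})$, for some $\alpha>0$. The bound is uniform over all priors, which may be discrete, singular or dependent on the design. For normal errors and arbitrary bounded regression functions we characterize the models in which such designs are always asymptotically efficient. This happens if and only if the maximal information under a non-informative prior is $o(N)$, or equivalently, the fat-shattering dimension is finite at every scale. For the EMAX and the compartment model the error is $O(N^{-1}\log^{7/2}N)$.

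## 1 Introduction

Lindley (1956) proposed to choose the experiment with the largest expected Kullback–Leibler distance between posterior and prior. In nonlinear models this criterion has no closed form, and most of the theory replaces it by the prior mean of the log-determinant of the Fisher information [see Chaloner and Larntz (1989) or Chaloner and Verdinelli (1995)]. That functional is concave, so optimality can be checked as in Kiefer and Wolfowitz (1960). The approximation, however, presupposes a smooth prior and a design that identifies the parameter. Burghaus and Dette (2013) applied it to non-informative priors that depend on the design. They obtained non-concave criteria, necessary conditions for optimality, and optimal saturated designs for heteroscedastic polynomials.

The exact criterion is now often maximized numerically, in particular by exchange algorithms [see Overstall and Woods (2017) or Huan et al. (2024)]. Local optima are regarded as a basic obstacle [see Sharrock (2026)]. The general guarantees come from submodularity. The exchange algorithm attains half of the optimal value and the greedy algorithm the fraction $1-1/e$, and improving on the latter is NP-hard for unrestricted models [see Nemhauser et al. (1978) and Krause and Guestrin (2005)]. Doumbouya et al. (2026) obtain quasi-optimal designs, with an error governed by the distance from a linear Gaussian model. Closest to our results is the work of Madan et al. (2019), who proved that the exchange algorithm of Fedorov (1972) is asymptotically optimal for the $D$-criterion in linear models [see also Lau and Zhou (2022)]. Their proof uses the determinant formula for the criterion.

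In this paper we show that, in a large class of nonlinear models, all local optima of the exchange algorithm for the exact criterion are asymptotically global, whatever the prior. This does not follow from concavity. For normal errors the criterion has a concave extension to real weights [see Payaró and Palomar (2009)], but its derivatives can differ considerably from the effect of exchanging a whole run. For other responses concavity itself can fail [see Kireeva and Mourrat (2023)].

Section 2 contains the equivalence theorem for general responses. Section 3 provides inequalities for posterior variances. They are used in Section 4 to obtain a necessary and sufficient condition for normal regression, which includes nonparametric models. Examples and non-informative priors are discussed in Section 5.

## 2 Optimal design and the exact expected information

An exact design $D=(x_1,\dots,x_N)$ consists of $N\ge2$ runs in a design space $\mathcal X$, with repetitions allowed. The responses $Y_D$ are independent given $\theta\in\Theta$. For a prior $\pi$ the criterion is
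$$U_\pi(D)=E\,\mathrm{KL}\big(\pi(\cdot\mid Y_D)\,\|\,\pi\big)=I(\theta;Y_D).$$
We usually omit $\pi$, and write $U_N^*$ for the supremum over all designs with $N$ runs. The gain from one more run is
$$\Delta_x(D)=U(D+x)-U(D)=I(\theta;Y_x\mid Y_D).$$

By conditional independence this gain decreases when $D$ is enlarged, that is, $U$ is submodular. Hence adding several runs gains at most the sum of the individual gains, and deleting several runs loses at least the sum of the individual losses. By the chain rule, a random design $S$ that contains each run of $D$ with probability at least $p$ satisfies $EU(S)\ge pU(D)$.

Define
$$\overline\Delta=\sup_x\Delta_x(D),\qquad \underline\Delta=\min_i\Delta_{x_i}(D-x_i),\qquad g(D)=N(\overline\Delta-\underline\Delta)_+ .$$
Submodularity gives
$$N\underline\Delta\le U(D),\qquad N\overline\Delta\le U(D)+g(D),\qquad U_N^*\le 2U(D)+g(D).\tag{2.1}$$

We call $D$ *stable* if no replacement of one run by a point of $\mathcal X$ increases $U$. Since
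$$U(D-x_i+x)-U(D)\ge\Delta_x(D)-\Delta_{x_i}(D-x_i),\tag{2.2}$$
every stable design, and in particular every optimal design, satisfies $g(D)=0$. This is the analogue of the Kiefer–Wolfowitz condition.

We also use the chain rule in the form
$$0\le U_{(1-\varepsilon)\nu_1+\varepsilon\nu_2}-(1-\varepsilon)U_{\nu_1}-\varepsilon U_{\nu_2}\le-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon).\tag{2.3}$$

**Assumption A.** The sets $\mathcal X\subset\mathbb R^d$ and $\Theta\subset\mathbb R^k$ are bounded. The response at $x$ has density $f(y\mid\eta(x,\theta))$, where $\eta$ is a vector-valued Lipschitz function. There are a function $L$ and constants $c_0,c_1>0$ such that, for all values $\eta,\eta'$ in its range,
$$\Big|\log\frac{f(y\mid\eta)}{f(y\mid\eta')}\Big|\le L(y)|\eta-\eta'|,\qquad E_\eta e^{c_0L(Y)}\le c_1,\qquad\int\sqrt{f(\cdot\mid\eta)f(\cdot\mid\eta')}\le1-c_0|\eta-\eta'|^2 .$$

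This covers logistic, probit and Poisson regression with nonlinear predictors. It also covers normal regression with an unknown variance function bounded away from zero. The parameter $\theta$ need not be identifiable.

**Theorem 2.1.** *Under Assumption A there is a constant $c$, depending only on the model, such that for every prior and every design $D$ with $N$ runs*
$$U_N^*-U(D)\le g(D)+cN^{-1/(8d+32)}.$$
*Thus the condition $g(D)=0$ is necessary for optimality, and sufficient up to an error that vanishes uniformly in the prior.*

An additive error is the relevant one here. For regular models and priors, all nondegenerate designs have information $\frac k2\log N+O(1)$, so designs differ only in the bounded term.

**Proof.** We may assume that $N$ is large. Put
$$\ell=\log N,\qquad u=N^{-1/(7d+28)},\qquad\omega=u^7 .$$
Constants $c$ depend only on the model. A quantity is called *negligible* if it is uniformly $O(N^{-m})$ for every $m$.

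*Step 1: discretization and concentration.* Move the prior to an $N^{-10}$-net of $\Theta$. Consider a design with at most $N+1$ runs, and let $\Lambda=\sum_iL(y_i)$. The log-likelihood and the log-marginal density change by at most $cN^{-10}\Lambda$, and their difference is at most $c\Lambda$ in absolute value. Since $E\Lambda^2\le cN^2$, the criterion changes by $O(N^{-8})$ and $g$ by $O(N^{-7})$.

We may therefore assume $|\Theta|\le N^c$, so that $U\le c\ell$ for all designs. We may also assume $g=g(D)\le c\ell$, since otherwise there is nothing to prove. Then $N\overline\Delta\le c\ell$.

Fix a competitor $D'$ with $N$ runs, and partition $\mathcal X$ into $O(\omega^{-d})$ cells of diameter at most $\omega$. A run of $D$ is *ordinary* if its cell contains at least $\omega^{-3}$ runs of $D$, and *exceptional* otherwise. Use the same definition for $D'$. There are at most $c\omega^{-d-3}=c\omega N$ exceptional runs.

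Write $\delta_i(\theta,\theta')=|\eta(x_i,\theta)-\eta(x_i,\theta')|$. Let $J$ be $D$ or $D+D'$. Let $S$ contain the runs of $J$ independently, with probabilities at least $p\ge u^3$. Let $\nu$ be the posterior given $(S,Y_S)$, and let $\theta'$ be drawn from $\nu$. Given $S$, the probability that $(\theta,\theta')=(a,b)$ is at most the Hellinger affinity of the two likelihoods. Averaging over $S$ bounds it by $\exp(-c_0p\sum_{i\in J}\delta_i^2(a,b))$.

By a union bound and Markov's inequality, outside an event of negligible probability $\nu$ has negligible mass outside
$$\mathcal B=\Big\{\theta':\sum_{i\in J}\delta_i^2(\theta,\theta')\le\ell^2/p\Big\}.\tag{2.4}$$
For $\theta'\in\mathcal B$, the cell of an ordinary run $i$ contains a run $j$ with $\delta_j^2\le\omega^3\ell^2/p\le\omega^2$. Hence
$$\delta_i(\theta,\theta')\le c\omega\qquad(\theta'\in\mathcal B,\ i\in J\text{ ordinary}).\tag{2.5}$$
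The information in one or two runs is bounded over all priors. By (2.3), conditioning $\nu$ on $\mathcal B$ changes it by a negligible amount.

*Step 2: approximate concavity.* Let $S_t$ contain all exceptional runs. Let it contain, independently, each ordinary run of $D$ with probability $1-t$ and each ordinary run of $D'$ with probability $t$. Put $F(t)=EU(S_t)$; this is the multilinear interpolation of submodular optimization [see Calinescu et al. (2011)]. We claim that
$$F''(t)\le c\ell^4u^2\qquad(u^3\le t\le1-u^3).\tag{2.6}$$

Second differences of $U$ are negative conditional mutual informations. Summing over ordinary runs, we get
$$F''(t)=-E\sum_{i\ne j}a_ia_jI_\nu(Y_i;Y_j),\qquad a_i=\pm\frac{1\{i\notin S_t\}}{P(i\notin S_t)}.$$
Here $\nu$ is the posterior given $(S_t,Y_{S_t})$, the sign distinguishes $D'$ from $D$, and $|a_i|\le u^{-3}$. Since $I_\nu(Y_i;Y_j)=U_\nu(x_i)+U_\nu(x_j)-U_\nu(x_i+x_j)$, we may assume that $\nu$ is supported on a set (2.4) with $J=D+D'$ and $p=u^3$.

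Let $s_i^2=\iint\delta_i^2\,d\nu\,d\nu$. Then $s_i\le c\omega$ and $\sum s_i^2\le4\ell^2u^{-3}$. Let $q_i$ be the predictive density of $Y_i$, and put
$$r_i(y,\theta)=\frac{f(y\mid\eta(x_i,\theta))}{q_i(y)}-1,\qquad K_{ij}(y,y')=\int r_i(y,\cdot)\,r_j(y',\cdot)\,d\nu .$$
Assumption A and (2.5) give $\|r_i(y,\cdot)\|_{L^2(\nu)}\le s_iL(y)e^{c\omega L(y)}$. Thus, with expectations under $q_i\otimes q_j$,
$$EK_{ii}^2\le cs_i^4,\qquad E|K_{ij}|^3\le cs_i^3s_j^3 .$$

The pair $(Y_i,Y_j)$ has density $1+K_{ij}$ with respect to $q_i\otimes q_j$. For $z\ge-1$ we have $|(1+z)\log(1+z)-z-z^2/2|\le|z|^3/2$. Therefore
$$\big|I_\nu(Y_i;Y_j)-\tfrac12EK_{ij}^2\big|\le cs_i^3s_j^3 .$$
The matrix $(EK_{ij}^2)$ is the Gram matrix in $L^2(\nu\otimes\nu)$ of the functions $E_{q_i}[r_i(Y,\theta)r_i(Y,\theta')]$, so it is nonnegative definite. It follows that
$$-\sum_{i\ne j}a_ia_jI_\nu(Y_i;Y_j)\le cu^{-6}\Big(\sum s_i^4+\Big(\sum s_i^3\Big)^2\Big)\le c\omega^2\ell^4u^{-12},$$
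which proves (2.6).

*Step 3: deleting a few runs.* Obtain $D^-$ from $D$ by deleting each ordinary run independently with probability $u^2$. Use (2.4) with $J=D$ and $p=1/2$. For fixed $\theta$ and $\theta'\in\mathcal B$, let $\xi_i$ be the log-likelihood ratio of $\theta'$ to $\theta$ in an ordinary run $i$. Then $|\xi_i|\le L(Y_i)\delta_i$ and $Ee^{\xi_i}=1$. Taylor's formula and (2.5) give
$$|E\xi_i|\le c\delta_i^2,\qquad Ee^{\pm\xi_i/u}\le1+c\delta_i^2u^{-2}.$$
Hence the sum $\Xi$ over the deleted runs satisfies $Ee^{\pm\Xi/u}\le e^{c\ell^2}$. By a union bound, $|\Xi|\le cu\ell^2$ for all $\theta'\in\mathcal B$, except with negligible probability.

The posteriors under $D$ and $D^-$, conditioned on $\mathcal B$, then have a density ratio of at least $1-cu\ell^2$. The lower bound in (2.3) yields, up to a negligible term,
$$E\Delta_x(D^-)\le(1+cu\ell^2)\overline\Delta\qquad(x\in\mathcal X).$$

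*Step 4: conclusion.* By submodularity and Step 3, up to a negligible term,
$$F(u^2)\le U(D)-u^2(1-c\omega)N\underline\Delta+(u^2+c\omega)(1+cu\ell^2)N\overline\Delta\le U(D)+u^2g+c\ell^3u^3 .$$
Also $F(u^3)\ge(1-u^3)U(D)$. So $F'\le g+c\ell^3u$ at some point of $[u^3,u^2]$. By (2.6) the same bound, with a larger $c$, holds on $[u^2,1-u^3]$. Integration gives
$$(1-u^3)U(D')\le F(1-u^3)\le U(D)+g+c\ell^3u,$$
and the assertion follows. $\Box$

If $g(D)>\varepsilon$, then by (2.2) some exchange gains more than $\varepsilon/N$. So from any starting design, $O(\varepsilon^{-1}N\log N)$ exchanges lead to a design within $\varepsilon+o(1)$ of the optimum. This count ignores the cost of evaluating $U$ and of finding an exchange.

## 3 Posterior variances

In this section and the next we consider the model
$$Y_x=\mu(x,\theta)+Z,\qquad Z\sim\mathcal N(0,1),\qquad|\mu|\le a,\tag{3.1}$$
where $\mathcal X$ and $\Theta$ are arbitrary and $\mu$ is measurable in $\theta$. Constants $c$ now depend only on $a$.

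For a finitely supported measure $w$ on $\mathcal X$, let $Y_w$ consist of independent observations $\sqrt{w(x)}\,\mu(x,\theta)+Z_x$. Put
$$U(w)=I(\theta;Y_w),\qquad v_w(x)=E\,\mathrm{Var}(\mu(x,\theta)\mid Y_w).$$
By sufficiency, this extends the criterion for exact designs. Let $V_N\ge U_N^*$ be the supremum of $U(w)$ over all $w$ of mass $N$. We recall the following result [see Guo et al. (2005) and Payaró and Palomar (2009, Theorem 5)].

**Theorem 3.1.** *The function $U$ is concave, and*
$$\frac{\partial U}{\partial w(x)}=\frac12v_w(x),\qquad\frac{\partial^2U}{\partial w(x)\,\partial w(x')}=-\frac12E\big[\mathrm{Cov}(\mu(x,\theta),\mu(x',\theta)\mid Y_w)^2\big].$$

In particular,
$$\tfrac12v_{D+x}(x)\le\Delta_x(D)\le\tfrac12v_D(x),\qquad\tfrac12\int v_w\,dw\le U(w).\tag{3.2}$$

At a corner of a concave function, exchanges can stop far from the maximum. The next lemma limits how quickly the gradient can change. Gaussian integration by parts is used for related estimates in the study of overlap concentration [see Chen and Issa (2025)].

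**Lemma 3.2.** *Let $X=X(\theta)\in\mathbb R^k$ be bounded, and let $Y=X+Z$, where $Z$ is standard normal and independent of $(\theta,T)$. Put*
$$\hat X=E[X\mid Y],\qquad\hat X_T=E[X\mid Y,T],\qquad\mathcal R=E|\hat X_T-\hat X|^2 .$$

*(a) If $X$ lies in a ball of radius $r$, then $E\,\mathrm{tr}[\mathrm{Cov}(X\mid Y)^2]\le r^3$.*

*(b) If $T$ takes finitely many values, then $\mathcal R^2\le E|X-EX|^2\cdot E\log^2P(T\mid Y)$.*

*(c) If $T$ consists of further observations from (3.1) and $N\ge\max(k,2)$, then, with an absolute constant $c$,*
$$\mathcal R\le c\sqrt k\,(\log N)\,I(\theta;T\mid Y)+N^{-2}.$$

**Proof.** (a) Center the ball at the origin. The matrix $\Sigma=\mathrm{Cov}(X\mid Y)$ is the Jacobian of $\hat X$, and $E[X^T\Sigma X\mid Y]\ge\mathrm{tr}\,\Sigma^2$. Integration by parts in $Z$ gives
$$E\,X^T\Sigma X=E[\langle X,Z\rangle\langle X,\hat X\rangle]\le r^3 .$$

(b) Bayes' formula gives $\nabla_y\log p(T\mid y)=\hat X_T-\hat X$. For every square integrable function $h(Y)$,
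$$\mathcal R=E\langle X-h(Y),\hat X_T-\hat X\rangle.\tag{3.3}$$
Take $h=EX$ and integrate by parts. This gives $\mathcal R=E[\langle X-EX,Z\rangle\log P(T\mid Y)]$, and the Cauchy–Schwarz inequality applies.

(c) Let $\kappa(\theta,y)=\mathrm{KL}(P_{T\mid\theta}\|P_{T\mid Y=y})\ge0$. Then $E\kappa=I:=I(\theta;T\mid Y)$ and $\nabla_y\kappa=-E[\hat X_T-\hat X\mid\theta,Y]$. Taking $h(Y)=Y$ in (3.3), we obtain
$$\mathcal R=E\langle Z,\nabla_y\kappa\rangle=E[(|Z|^2-k)\kappa].$$
Put $b=c\sqrt k\log N$ and $W=(|Z|^2-k-b)_+$. For large $c$, the chi-square tail bound gives $EW^2\le N^{-2}$. The Gaussian Poincaré inequality gives $E\,\mathrm{Var}(\kappa\mid\theta)\le\mathcal R$. Hence
$$\mathcal R\le bI+E[W\kappa]\le(b+1)I+\sqrt{\mathcal R}/N,$$
and so $\mathcal R\le2(b+1)I+N^{-2}$. $\Box$

For a prior $\nu$ write $s_\nu(x)=\mathrm{Var}_\nu\,\mu(x,\theta)$. Define
$$C_n=\sup_{|D|=n}\ \sup_\pi U_\pi(D).$$
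This is the optimal information when the prior is chosen, for each design, to maximize the information supplied by the data.

**Lemma 3.3.** *Let $\nu$ be any prior.*

*(a) Let $s=s_\nu(x)$, and let $v$ be the expected posterior variance after one run at $x$. Then, for all $\tau\ge0$,*
$$s\le v+cv^2,\qquad s\le cU_\nu(x),\qquad\tfrac12\min(s,\tau)\le(1+c\tau)U_\nu(x).$$

*(b) Let $\mathcal X$ be finite. For every $n\ge1$ there is a design $S$ with $n-1$ runs such that $\max_xv_S(x)\le cU_n^*/n$, both sides being computed under $\nu$. With $\tau=cC_n/n$, every $w$ satisfies*
$$U_\nu(w)\le\frac n2\max_xs_\nu(x)+\frac12\int\min(s_\nu,\tau)\,dw.\tag{3.4}$$

**Proof.** (a) Given the response $y$, the posterior density with respect to $\nu$ lies between $e^{-2a|y|-a^2}$ and $e^{2a|y|+a^2}$. The ratio of the posterior variance to $s$ has the same bounds, so $s\le cv$. The posterior variance is the derivative in $y$ of the posterior mean. Hence the variance of the posterior mean, which is $s-v$, is at most $cs^2$. It follows that $s\le v+cv^2$ and $s/(1+cs)\le v$. Finally, use $v\le2U_\nu(x)$ and the monotonicity of $s/(1+cs)$.

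(b) Choose $n$ runs greedily, and let $S$ consist of the first $n-1$. The gains decrease, so the last one is at most $U_n^*/n$. Applying (a) to the posterior gives the bound on $v_S$. For (3.4), note that
$$U_\nu(w)\le U_\nu(S+w)\le U_\nu(S)+\tfrac12\int v_S\,dw,$$
that $U_\nu(S)\le\frac n2\max s_\nu$, and that $v_S\le\min(s_\nu,\tau)$. $\Box$

## 4 Stable designs for normal regression

The first result needs no assumption beyond (3.1). Throughout this section $\bar U=1+U(D)+g(D)$.

**Theorem 4.1.** *In model (3.1), for every prior, every design $D$ with $N$ runs and every $n\ge1$,*
$$V_N-U(D)\le g(D)+c\,\bar U\Big[\frac{C_n}n+\Big(\frac{n^2}{\bar U+\log N}\Big)^{1/26}\Big].$$

**Proof.** Fix $w$ of mass $N$, and restrict $\mathcal X$ to the support of $D+w$. Put $q=n(\bar U+\log N)^{-1/2}$. Concavity, Lemma 3.3(a) and (2.1) give
$$U(w)-U(D)\le\tfrac12\int v_D\,dw\le cN\overline\Delta\le c\bar U.\tag{4.1}$$
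So we may assume $q\le1$. Take $\tau$ from Lemma 3.3(b), and set
$$\lambda=q^{-2/13},\qquad\varepsilon=\lambda^{-5/2},\qquad R=\lambda\sqrt{2\bar U}.$$

*Step 1: localization.* Let $X=(\mu(x_i,\theta)/\sqrt2)_{i\le N}$. Represent the data as $Y=(Y',Y'')$, two independent observations of $X$ with standard normal errors. Each corresponds to the design $D/2$. By (3.2), the error $e=X-E[X\mid Y']$ satisfies $E|e|^2\le2\bar U$.

Let $T$ be the least integer $j\ge0$ with $|e|\le2^jR$, and put $r=2^TR$. Given $(Y',T)$, the vector $X$ lies in a ball of radius $r$. Moreover,
$$Er^2\le10\lambda^2\bar U,\qquad P(T\ge j)\le4^{1-j}\lambda^{-2}\quad(j\ge1).$$
Use $p\log^2p\le1-p$ for the value $T=0$, and $p\log^2p\le3\sqrt p$ for the other values. Jensen's inequality then gives $E\log^2P(T\mid Y)\le7/\lambda$. Applying Lemma 3.2(b) conditionally on $Y'$, we get
$$I(\theta;T\mid Y)\le c\lambda^{-1/2},\qquad E\big|E[X\mid Y,T]-E[X\mid Y]\big|^2\le c\bar U\lambda^{-1/2}.\tag{4.2}$$

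*Step 2: the largest posterior variance.* Let $\nu$ be the posterior given $(Y,T)$, and write $s=s_\nu$. A new response is independent of $(Y,T)$ given $\theta$, so $EU_\nu(x)\le\overline\Delta$. We claim that
$$E\max_xs(x)\le c\bar U/\log N.\tag{4.3}$$

Let $m=\lceil\sqrt N\rceil$, and take the design $S$ of Lemma 3.3(b) for the prior $\pi$, with $m$ in place of $n$. Let $4a^2\psi_x(\theta)$ be the mean squared error at $\theta$ of the estimator $E_\pi[\mu(x,\theta)\mid Y_S]$. Then $0\le\psi_x\le1$, and $\int\psi_x\,d\pi\le c\bar U/m$ by (2.1). The variational formula for relative entropy and the inequality $m^\psi\le1+m\psi$ give, for all $x$,
$$(\log m)\int\psi_x\,d\nu\le\mathrm{KL}(\nu\|\pi)+c\bar U .$$
Decomposing the variance under $\nu$ according to $Y_S$, and using Pinsker's inequality, we have
$$s(x)\le4a^2\int\psi_x\,d\nu+2a^2U_\nu(S).$$
Now $E\,\mathrm{KL}(\nu\|\pi)=I(\theta;Y,T)\le c\bar U$ and $EU_\nu(S)\le m\overline\Delta\le m\bar U/N$. This proves (4.3).

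Since also $s\le a^2$, the variable $\Gamma=\frac n2\max_xs(x)$ satisfies $E\Gamma^2\le cq^2\bar U$.

*Step 3: comparison with $w$.* Let $G(\alpha,\beta)$ be the information of the design $(\alpha D+\beta w)/2$ when the posterior given $(Y',T)$ is used as prior. Concavity, the chain rule and (4.2) give
$$U(w)-U(D)\le2\big[U(\tfrac{D+w}2)-U(D)\big]\le2E[G(0,1)-G(1,0)]+c\lambda^{-1/2}.\tag{4.4}$$

Put $A=G_\alpha(1,0)$, $B=G_\beta(1,0)$ and $t=\varepsilon^2/r\le1$. Apply Lemma 3.2(a) to $\sqrt\alpha X$, conditionally on the observations from $\beta w/2$. With Theorem 3.1, this shows that $|G_{\alpha\alpha}|\le r^3$ for $\alpha\ge1$. We have $G_{\alpha\beta}^2\le G_{\alpha\alpha}G_{\beta\beta}$ and $\int_0^t|G_{\beta\beta}(1,\beta)|\,d\beta\le B$. Therefore
$$A-G_\alpha(1,t)\le\sqrt{tr^3B}\le\varepsilon(r^2+B).$$
Bound $G(0,1)$ by the tangent plane at $(1,t)$, and use $tG_\beta(1,t)\le G(1,t)-G(1,0)$. This yields
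$$G(0,1)-G(1,0)\le\frac{G(1,t)-G(1,0)}t-A+\varepsilon(r^2+B).\tag{4.5}$$

By (4.1), $EB\le c\bar U$. The Cauchy–Schwarz inequality and Steps 1 and 2 give
$$E\big[\Gamma/t+\varepsilon(r^2+B)\big]\le c\bar U(\lambda^6q+\lambda^{-1/2})\le c\bar U\lambda^{-1/2}.\tag{4.6}$$
The numerator in (4.5) is the conditional expectation of $U_\nu(tw/2)$ given $(Y',T)$. By (3.4) and Lemma 3.3(a),
$$U_\nu(tw/2)\le\Gamma+\frac t2(1+c\tau)\int U_\nu(x)\,w(dx).$$
Combining this with (4.4)–(4.6), we obtain
$$U(w)-U(D)\le N\overline\Delta-2EA+c\bar U(\tau+\lambda^{-1/2}).\tag{4.7}$$

*Step 4: a lower bound for $EA$.* Write $s_i=s(x_i)$. Then $4A=\sum_iE[s_i\mid Y',T]$, and $\sum Es_i\le2U(D)$ by (3.2). The bound on $G_{\alpha\alpha}$ gives
$$G(1+t,0)-G(1,0)\ge tA-t^2r^3 .$$
The left side is the conditional expectation of $U_\nu(tD/2)$. Using (3.4) and (4.6), we find
$$\sum_iE(s_i-\tau)_+\le4E[\Gamma/t+tr^3]\le c\bar U\lambda^{-1/2}.\tag{4.8}$$

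Let $\bar s_i=\mathrm{Var}(\mu(x_i,\theta)\mid Y)$. By (3.2), Lemma 3.3(a) and Jensen's inequality,
$$2\underline\Delta\le v_{D-x_i}(x_i)\le E[\bar s_i+c\bar s_i^2].$$
We have $\bar s_i=E[s_i\mid Y]+z_i$, where $z_i\ge0$ and $\sum Ez_i\le c\bar U\lambda^{-1/2}$ by (4.2). The function $s+cs^2$ is convex and Lipschitz on $[0,a^2]$, and $s_i^2\le\tau s_i+a^2(s_i-\tau)_+$. Summing over $i$ and using (4.8) therefore gives
$$N\underline\Delta\le2EA+c\bar U(\tau+\lambda^{-1/2}).$$
Insert this in (4.7), and note that $\lambda^{-1/2}=q^{1/13}$. $\Box$

Points $x_1,\dots,x_m$ are *$\gamma$-shattered* if there are levels $b_i$ such that, for every $\sigma\in\{-1,1\}^m$, some $\theta$ satisfies $\sigma_i(\mu(x_i,\theta)-b_i)\ge\gamma$ for all $i$. The fat-shattering dimension at scale $\gamma$ is the supremum of such $m$.

**Theorem 4.2.** *In model (3.1) the following statements are equivalent.*

1. *$C_n/n\to0$.*
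2. *The fat-shattering dimension is finite at every scale $\gamma>0$.*
3. *There is a sequence $\varepsilon_N\to0$ such that, for every prior and every finite subset of $\mathcal X$ used as design space, all stable designs with $N$ runs satisfy*
$$U_N^*-U(D)\le\varepsilon_N(1+U(D)).$$

*If these statements fail, there is $\delta>0$ such that for every even $N$, some prior and some finite design space admit a stable design with $U_N^*-U(D)\ge\delta N$.*

**Proof.** Theorem 4.1 with $n=\lceil(\log N)^{1/4}\rceil$ shows that (1) implies (3). If $n$ points are $\gamma$-shattered, a uniform prior on the sign patterns gives $C_n\ge\sum_iI(\sigma_i;Y_i)\ge c_\gamma n$ with $c_\gamma>0$. So (1) implies (2).

Now suppose that (1) fails, so that $C_n>\gamma^2n$ for some $\gamma>0$ and infinitely many $n$. We first prove the following claim.

(P) *There are numbers $\alpha<\beta$ such that, for all $M$ and $\varepsilon>0$, there are $M$ points at which the mean functions attain every pattern in $\{\alpha,\beta\}^M$ up to $\varepsilon$.*

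We use the counting argument of Alon et al. (1997). Take a prior and a design with $n$ runs such that $U\ge\gamma^2n$. Let $\mathcal P$ be a maximal $\gamma$-separated set of mean vectors in the maximum norm. Revealing the nearest element of $\mathcal P$ shows that $U\le\log|\mathcal P|+n\gamma^2/2$. Hence $|\mathcal P|\ge e^{n\gamma^2/2}$. Round these vectors, with error at most $\varepsilon<\gamma/4$, to a grid with $b$ values.

A *cube* of a nonempty family $\mathcal F\subset\mathcal P$ is a set of coordinates, with two values at distance at least $\gamma/2$ for each coordinate, such that all combinations occur in $\mathcal F$. Let $Q(\mathcal F)$ be the number of cubes, including the empty one.

If $|\mathcal F|\ge2$, split $\mathcal F$ into pairs, leaving out at most one element. At least $|\mathcal F|/(3nb^2)$ pairs are separated in the same coordinate by the same two values. These values define two subfamilies $\mathcal F_1,\mathcal F_2$ of at least that size. A cube of either is a cube of $\mathcal F$, and a cube of both extends by this coordinate to a further cube. Thus $Q(\mathcal F)\ge Q(\mathcal F_1)+Q(\mathcal F_2)$.

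By iteration, $\log Q(\mathcal P)$ is at least of order $n/\log n$. There are at most $(1+nb^2)^M$ cubes with at most $M$ coordinates, so arbitrarily large cubes exist. Passing to a subset of the coordinates, we may assume that all use the same pair of values. Letting $\varepsilon\to0$ and extracting a convergent sequence of pairs proves (P). In particular, (2) fails.

Next consider four random signs with probability function
$$\tfrac1{16}\big[1+\rho\sigma_1\sigma_2+2\rho(\sigma_1+\sigma_2)(\sigma_3+\sigma_4)\big],\qquad\rho=\tfrac1{10}.$$
Take $N/2$ independent blocks of this kind. Assign one design point to each sign, with mean $\alpha$ or $\beta$ according to the sign.

Let $I_1$ be the information in one run. Let $j(z)$ be the mutual information between two responses whose signs have correlation $z$. Their joint law is affine in $z$ and their marginals are fixed, so $j$ is convex. Also $j(0)=0$ and $j(z)>0$ for $z>0$. Hence $j$ is strictly increasing on $[0,1]$.

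Let $D$ use points 1 and 2 of every block. Then $U(D)=NI_1-Nj(\rho)/2$, whereas points 3 and 4 give $NI_1$. Deleting a run of $D$ loses $I_1-j(\rho)$. The sign at any other point has correlation at least $2\rho$ with the sign of a remaining run, so adding that point gains at most $I_1-j(2\rho)$. Every proper exchange therefore strictly decreases $U$.

By (P) and continuity, this example can be realized in the model accurately enough that $D$ remains stable and $U_N^*-U(D)\ge Nj(\rho)/4$. Since $U(D)\le Na^2/2$, statement (3) fails. $\Box$

If the mean functions span a space of finite dimension, the error is much smaller and the constant does not depend on $a$.

**Theorem 4.3.** *Suppose that $\mu(x,\theta)=\varphi(x)^T\beta(\theta)$ in (3.1), with $\varphi(x)\in\mathbb R^k$ and $k\le N$. There is an absolute constant $c$ such that, for every prior and every design $D$ with $N$ runs,*
$$V_N-U(D)\le g(D)+c\,\frac{k^{3/2}\log N}N\,\bar U .$$

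**Proof.** Fix $w$ of mass $N$ and restrict $\mathcal X$ to the support of $D+w$. Reducing $k$ if necessary, assume that the vectors $\varphi(x)$ span $\mathbb R^k$. The experiment $Y_w$ is equivalent to a normal observation of $\beta(\theta)$ with precision matrix $M(w)=\int\varphi\varphi^T\,dw$. Precision matrices add over independent observations.

Let $S$ maximize $\det M(S)$ among the designs with $2k$ runs. Put $h(x,z)=\varphi(x)^TM(S)^{-1}\varphi(z)$. Exchanging $z\in S$ for $x$ shows that $(1+h(x,x))(1-h(z,z))+h(x,z)^2\le1$. Summing over $z\in S$, as in Madan et al. (2019), gives $h(x,x)\le1$. Thus $M(S)\succeq\varphi(x)\varphi(x)^T$, and
$$v_{D+S}(x)\le v_{D+x}(x)\le2\overline\Delta,\qquad U(D+S)-U(D)\le2k\overline\Delta .$$
The tangent plane at $D+S$ now gives
$$U(w)\le U(D)+(N+2k)\overline\Delta-\tfrac12\sum_iv_{D+S}(x_i).\tag{4.9}$$
The mean vector of $D$ lies in a subspace of dimension at most $k$. Lemma 3.2(c) with $T=Y_S$ therefore gives
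$$\sum_i\big[v_D(x_i)-v_{D+S}(x_i)\big]\le ck^{3/2}(\log N)\overline\Delta+N^{-2}.\tag{4.10}$$

Let $h_i=\varphi(x_i)^TM(D)^-\varphi(x_i)$, so that $\sum h_i\le k$. If $0<h_i\le1/2$, then $M(D-x_i)\succeq\varphi(x_i)\varphi(x_i)^T/(2h_i)$. So $Y_{D-x_i}$ is equivalent to the scalar observation $\mu(x_i,\theta)/\sqrt{2h_i}+Z$ together with a conditionally independent remainder. Apply Lemma 3.2(c) in dimension one, conditionally on the remainder, with $T=Y_i$. Writing $\Delta_i=\Delta_{x_i}(D-x_i)$, we get
$$v_{D-x_i}(x_i)-v_D(x_i)\le2h_i\big(c\Delta_i\log N+N^{-2}\big).$$
By (3.2), and since $v_D\ge0$,
$$\tfrac12v_D(x_i)\ge\underline\Delta\,(1-ch_i\log N)-h_iN^{-2}.$$
For large $c$ this is trivial when $h_i>1/2$. It also holds when $h_i=0$, because then $\underline\Delta=0$. Sum over $i$ and combine with (4.9), (4.10) and (2.1). $\Box$

## 5 Nonlinear regression and non-informative priors

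**Example 5.1.** Burghaus and Dette (2013) consider the EMAX and the compartment model,
$$\mu(x,\theta)=\theta_0+\frac{\theta_1x}{x+\theta_2},\qquad\mu(x,\theta)=\theta_0\big(e^{-\theta_1x}-e^{-\theta_2x}\big),$$
on an interval $[0,b]$. Let the parameters vary in a compact set on which $\theta_2$ and the error variance are positive. Then Theorem 2.1 applies. On compact parameter sets it also covers their polynomial model with exponential variance function.

Suppose now that the variance is known. Both mean functions are holomorphic and uniformly bounded in a fixed neighborhood of $[0,b]$. They are therefore within $N^{-10}$ of polynomials of degree $O(\log N)$. As in Step 1 of the proof of Theorem 2.1, this replacement changes $U$ and $g$ by $O(N^{-7})$, and $U=O(\log N)$. Theorem 4.3 shows that, for every prior, every stable design satisfies
$$U_N^*-U(D)\le cN^{-1}\log^{7/2}N .$$

**Example 5.2.** The class of all monotone dose-response curves with values in $[-a,a]$ has finite fat-shattering dimension at every scale. So does every bounded Hölder class on a cube. Theorem 4.2 applies to all priors on these infinite-dimensional models.

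We finally return to non-informative priors. Put $C(D)=\sup_\pi U_\pi(D)$. A maximizer $\pi_D$ is a finite-sample reference prior [see Bernardo (1979)]. In regular identifiable models the Jeffreys prior attains this supremum asymptotically [see Clarke and Barron (1994)]. Thus $C(D)$ is the exact counterpart of the criterion
$$\Phi_J(\xi)=\int|M(\xi,\theta)|^{1/2}\,d\theta$$
of Burghaus and Dette (2013), where $M(\xi,\theta)$ is the Fisher information of the approximate design $\xi$. The optimal value of $C(D)$ is the quantity $C_N$ in Theorem 4.2. Since Theorem 2.1 is uniform in the prior, it applies to $\pi_D$.

**Corollary 5.3.** *Let Assumption A hold. If no exchange of one run increases $C(D)$, and $\pi_D$ attains $C(D)$, then every design $D'$ with $N$ runs satisfies*
$$U_{\pi_D}(D')\le C(D)+cN^{-1/(8d+32)}.$$

**Proof.** If $\tilde D$ arises from $D$ by one exchange, then $U_{\pi_D}(\tilde D)\le C(\tilde D)\le C(D)=U_{\pi_D}(D)$. So $D$ is stable for $\pi_D$, and Theorem 2.1 applies. $\Box$

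The corollary gives near-optimality among all designs under the design's own prior. It does not solve the joint maximization over design and prior, and the last result identifies an obstacle to doing so.

**Proposition 5.4.** *The criterion $\Phi_J$ is concave for models with at most two parameters. For normal regression with three parameters, with the model as part of the input, computing its maximum is NP-hard.*

**Proof.** The first assertion follows from the concavity of $|M|^{1/k}$ on nonnegative definite $k\times k$ matrices. For the second we adapt a reduction of Nesterov (2003). Given a graph, let $\mathcal X$ consist of its vertices and edges. Let $\Theta\subset\mathbb R^3$ be a disjoint union of unit cubes, one for each edge $e=\{u,v\}$. On that cube, let the means at $u,v,e$ be the three local coordinates, and let all other means vanish. Then
$$\Phi_J(\xi)=\sum_{e=\{u,v\}}\sqrt{\xi_u\xi_v\xi_e}.$$
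Suppose that the vertices have total mass $p$. By the Cauchy–Schwarz inequality, the maximum of $\Phi_J^2$ over the edge weights is $(1-p)\sum_e\xi_u\xi_v$. By Motzkin and Straus (1965), this sum has maximum $p^2(1-1/\omega)/2$, where $\omega$ is the clique number. Hence $\max\Phi_J^2=\frac2{27}(1-1/\omega)$, which determines $\omega$. $\Box$

The exponents in Theorems 2.1 and 4.1 have not been optimized. We leave open whether Theorem 4.2 extends to non-normal responses. The marginal information behind the Berger–Bernardo criterion need not be submodular, and it is not covered by our results.

## References

Alon, N., Ben-David, S., Cesa-Bianchi, N. and Haussler, D. (1997). Scale-sensitive dimensions, uniform convergence, and learnability. *J. ACM* 44, 615–631.

Bernardo, J. M. (1979). Reference posterior distributions for Bayesian inference. *J. Roy. Statist. Soc. B* 41, 113–147.

Burghaus, I. and Dette, H. (2013). Optimal designs for nonlinear regression models with respect to non-informative priors. arXiv:1311.0835.

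Calinescu, G., Chekuri, C., Pál, M. and Vondrák, J. (2011). Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.* 40, 1740–1766.

Chaloner, K. and Larntz, K. (1989). Optimal Bayesian design applied to logistic regression experiments. *J. Statist. Plann. Inference* 21, 191–208.

Chaloner, K. and Verdinelli, I. (1995). Bayesian experimental design: a review. *Statist. Sci.* 10, 273–304.

Chen, H.-B. and Issa, V. (2025). Differentiability and overlap concentration in optimal Bayesian inference. arXiv:2501.08786.

Clarke, B. and Barron, A. (1994). Jeffreys' prior is asymptotically least favorable under entropy risk. *J. Statist. Plann. Inference* 41, 37–60.

Doumbouya, M., Vidard, A. and Zahm, O. (2026). Certified Bayesian optimal experimental design: from expected information gain to signal-to-noise ratio. arXiv:2609.32282.

Fedorov, V. V. (1972). *Theory of Optimal Experiments.* Academic Press.

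Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51, 1261–1282.

Huan, X., Jagalur, J. and Marzouk, Y. (2024). Optimal experimental design: formulations and computations. arXiv:2407.16212.

Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. *Canad. J. Math.* 12, 363–366.

Kireeva, A. and Mourrat, J.-C. (2023). Breakdown of a concavity property of mutual information for non-Gaussian channels. arXiv:2304.05129.

Krause, A. and Guestrin, C. (2005). Near-optimal nonmyopic value of information in graphical models. *Proc. UAI*, 324–331.

Lau, L. C. and Zhou, H. (2022). A local search framework for experimental design. *SIAM J. Comput.* 51, 900–951.

Lindley, D. V. (1956). On a measure of the information provided by an experiment. *Ann. Math. Statist.* 27, 986–1005.

Madan, V., Singh, M., Tantipongpipat, U. and Xie, W. (2019). Combinatorial algorithms for optimal design. *Proc. COLT*, PMLR 99, 2210–2258.

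Motzkin, T. S. and Straus, E. G. (1965). Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.* 17, 533–540.

Nemhauser, G. L., Wolsey, L. A. and Fisher, M. L. (1978). An analysis of approximations for maximizing submodular set functions I. *Math. Programming* 14, 265–294.

Nesterov, Y. (2003). Random walk in a simplex and quadratic optimization over convex polytopes. CORE Discussion Paper 2003/71.

Overstall, A. M. and Woods, D. C. (2017). Bayesian design of experiments using approximate coordinate exchange. *Technometrics* 59, 458–470.

Payaró, M. and Palomar, D. P. (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory* 55, 3613–3628.

Sharrock, L. (2026). Wasserstein gradient flows for batch Bayesian optimal experimental design. arXiv:2603.12102.
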